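\documentclass[oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mult}{mult}

\title[Least pencils and the Vorono\"i tessellation]
{Least pencils and the Vorono\"i tessellation of the Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lonjou proved that Jonqui\`eres maps suffice to cut out the Vorono\"i cells of
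the plane Cremona group. We give a short proof, which attaches to a class the
rational pencil that it meets least. The same computation determines the
adjacent and the quasi-adjacent cells. For the latter it reveals an exception
missing from the known list, and it shows that a cell has no special class at
infinity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\Bir(\P^2)$ be the group of birational self-maps of the projective plane
over an algebraically closed field of any characteristic. Our argument is best
introduced through its counterpart for the modular group.

\subsection*{Cusps and pencils}
Take a point of the upper half-plane with $|\mathrm{Re}\,z|\le\frac12$ and
$|z|>1$. Then $\infty$ is its unique nearest cusp, in the sense that $|uz+v|$,
for coprime integers $u,v$, is minimal only when $u=0$. So an element of
$\PSL(2,\mathbb Z)$ that keeps $z$ in the standard fundamental domain must fix
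$\infty$.

The Cremona group acts on an infinite-dimensional hyperbolic space
$\mathbb H^\infty$. Pencils of rational curves give points at infinity of this
space, and we use them as cusps. The stabiliser of the pencil of lines through
$p$ is the group of \emph{Jonqui\`eres maps centred at $p$}. More generally, a
map has \emph{Jonqui\`eres characteristic} if it sends some pencil of lines to a
pencil of lines.

\subsection*{The Vorono\"i tessellation}
Let $\ell\in\mathbb H^\infty$ be the class of a line. Lonjou \cite{Lo1} divides
an invariant convex set $\E\subset\mathbb H^\infty$ into the Vorono\"i cells
$\V(f)$ of the points $f_\#\ell$, and calls $f$ a \emph{germ} of $\V(f)$. The
definitions are recalled in Section~\ref{s:tess}. In Section~\ref{s:id} we prove
her main theorem, in the precise form of \cite[\S3]{Lo1}.

\begin{maintheorem}\label{t1}
Let $c\in\E$, and let $p_0\in\P^2$ be a point where $c$ has its largest
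multiplicity. The following are equivalent:
\begin{enumerate}
\item[(a)] $c\in\V(\id)$;
\item[(b)] $\dist(j_\#c,\ell)\ge\dist(c,\ell)$ for every Jonqui\`eres map $j$;
\item[(c)] the same inequality holds for every Jonqui\`eres map centred at $p_0$.
\end{enumerate}
Suppose moreover that $c\in\V(\id)\cap\V(f)$ and that the three largest
multiplicities of $c$ add up to more than its degree. Then $f$ has
Jonqui\`eres characteristic, and $f^{-1}$ has multiplicity $\deg f-1$ at $p_0$.
\end{maintheorem}

Two cells are \emph{adjacent} if they meet, and \emph{quasi-adjacent} if their
boundaries at infinity meet. Sections~\ref{s:adj} and~\ref{s:quasi} treat these
two relations.

\begin{maintheorem}\label{t2}
The germs of the cells adjacent to $\V(\id)$ are
\begin{itemize}
\item the maps of Jonqui\`eres characteristic,
\item the maps with at most $8$ base points, in almost general position.
\end{itemize}
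\end{maintheorem}

\begin{maintheorem}\label{t3}
The germs of the cells quasi-adjacent to $\V(\id)$ are
\begin{itemize}
\item the maps of Jonqui\`eres characteristic,
\item the maps with at most $9$ base points, in almost general position, except
those with $9$ base points on an irreducible cubic singular at one of them.
\end{itemize}
\end{maintheorem}

Theorem~\ref{t2} is \cite[Th\'eor\`eme~2]{Lo1}. Theorem~\ref{t3} is stated in
\cite{Lo1}, and quoted in \cite{Lo2}, without the exception.
Example~\ref{ex} shows that the exception is necessary. We also find the whole
boundary at infinity of $\V(\id)$ (Proposition~\ref{p:inf}). It contains no
special class, which settles a question left open in \cite[\S5]{Lo1}.

\subsection*{Earlier work}
The only proof of Theorem~\ref{t1} that we know is that of \cite{Lo1}. It takes
an arbitrary map $f$, sorts its base points into several families, and regroups
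$f_\#c\cdot\ell-c\cdot\ell$ into non-negative terms by a long case analysis. It
also needs an existence theorem for Jonqui\`eres maps supported on base points
of $f$. Our proof of the hard case never examines the base points of $f$.

The tools come from the study of plane curves of minimal degree.
Lemma~\ref{l:jung} is a form of Jung's theorem, and its proof is a numerical
version of the adjoint argument of Calabri and Ciliberto \cite[\S2]{CC}. The
Hirzebruch surface of Lemma~\ref{l:key} is the one used in the Noether--Fano
method \cite{Is} and in Iitaka's $\sharp$-models (see \cite[\S5]{CC}). The
closest argument to ours is due to Mella and Polastri \cite[\S3]{MP}. For
irreducible curves in characteristic zero, they show that the ruling of such a
model is preserved when it is a log Iitaka fibration, and they use this to
describe the curves of minimal degree. What we add is to recognise the ruling by
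a minimum of intersection numbers, which makes sense for real classes of
infinite support, and to derive the required positivity from condition (c) alone.

\section{Preliminaries}

This section fixes notation and collects standard facts. See \cite{CL} for the
Picard--Manin space and \cite{AC} for plane Cremona maps.

\subsection{The Picard--Manin space}
A \emph{model} is a smooth projective surface $S$ with a birational map to
$\P^2$. Let $\B(S)$ be the set of its points, proper or infinitely near. We
write $q\to p$, and call $q$ \emph{proximate} to $p$, if $q$ lies on the strict
transform of the exceptional curve of $p$. A set of points is
\emph{pre-consistent} if, together with any point, it contains all the points to
which that one is infinitely near.

The Picard--Manin space is the $L^2$ completion of the inductive limit of the
real N\'eron--Severi spaces $N^1(S)$. On each model $S$, a class has a unique
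orthogonal decomposition
\[
c=c_S-\sum_{p\in\B(S)}\lambda_pe_p,\qquad
c_S\in N^1(S),\quad e_p^2=-1,\quad \sum\lambda_p^2<\infty .
\]
The $\lambda_p=c\cdot e_p$ are the \emph{multiplicities} of $c$, and
$c\cdot\ell$ is its \emph{degree}. The space $\mathbb H^\infty$ consists of the
classes of square $1$ and positive degree, with $\cosh\dist(c,c')=c\cdot c'$.
Each $f\in\Bir(\P^2)$ acts by an isometry $f_\#$.

A class is \emph{nef} if it meets every curve on every model non-negatively. It
then satisfies $\lambda_p\ge0$ and $\lambda_p\ge\sum_{q\to p}\lambda_q$. In
particular its multiplicities do not increase on passing to infinitely near
points.

A class $D$ is \emph{summable} if its multiplicities $m_p$ are. Its
anticanonical degree
\[
\kappa(D)=-K_S\cdot D_S-\sum_{p\in\B(S)}m_p
\]
is unchanged by blowing up $S$, so it does not depend on the model. Thus
$\Bir(\P^2)$ preserves both nefness and $\kappa$. Since
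$c\cdot D=c_S\cdot D_S-\sum\lambda_pm_p$, for every real $t$ we have
\begin{equation}\label{e:basic}
c\cdot D=t\,\kappa(D)+(c_S+tK_S)\cdot D+\sum_{p\in\B(S)}(t-\lambda_p)\,m_p .
\end{equation}

\subsection{Nets, pencils and Jonqui\`eres maps}\label{ss:nets}
For $p\in\P^2$ put $F_p=\ell-e_p$. We call the classes $f_\#\ell$ \emph{nets}
and the classes $f_\#F_p$ \emph{pencils}. They are nef, of the form
$D=d\ell-\sum m_pe_p$ with integers $d\ge1$ and $m_p\ge0$. The pair
$(D^2,\kappa(D))$ is $(1,3)$ for a net and $(0,2)$ for a pencil. The net
$f_\#\ell$ has degree $\deg f$, and its multiplicities are those of the base
points of $f^{-1}$. We use three facts.

\begin{enumerate}
\item[(N1)] \emph{A net or pencil other than the $F_p$ has all $m_p\le d-1$.
Two distinct pencils have positive intersection.}

Indeed $\sum m_p^2\le d^2$, so $m_p\ge d$ forces $D=d(\ell-e_p)$. Then
$\kappa(D)\le3$ gives $d=1$, and nefness gives $p\in\P^2$. For the second claim,
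move one pencil to $F_p$ and note that $D\cdot F_p=d-m_p$.

\item[(N2)] \emph{The nets $h$ with $h\cdot F_p=1$ are the $j_\#\ell$, where $j$
is a Jonqui\`eres map centred at $p$. A map $f$ has Jonqui\`eres characteristic
if and only if $f_\#\ell\cdot F_p=1$ for some $p\in\P^2$. Otherwise $f_\#\ell$
has all $m_p\le d-2$.}

Indeed $f_\#\ell\cdot F_p$ is the degree of the pencil $f_\#^{-1}F_p$. It equals
$1$ exactly when this is a pencil of lines, that is, when $f\circ a$ fixes $F_p$
for some automorphism $a$ of $\P^2$.

\item[(N3)] \emph{Let $\{p_0,p_1,p_2\}$ be pre-consistent and not aligned, with
no two of its points proximate to the third. Then
$2\ell-e_{p_0}-e_{p_1}-e_{p_2}$ is a net.}

This is the classical description of quadratic maps \cite[Chapter~2]{AC}.
\end{enumerate}

\section{The tessellation}\label{s:tess}

We recall the construction of \cite[\S2]{Lo1} in a form that treats the cells
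and their boundaries together.

\subsection{Cells and their boundaries}
Let $\E$ be the set of nef summable classes $c\in\mathbb H^\infty$ with
$\kappa(c)\ge0$. In \cite{Lo1} nefness is spelled out as positivity of the
multiplicities, positivity of the excesses $\lambda_p-\sum_{q\to p}\lambda_q$,
and B\'ezout's inequality against plane curves. This is the same condition,
because an irreducible curve on a blow-up of $\P^2$ is the strict transform of
an exceptional curve or of a plane curve.

Let $\Cone(f)$ be the convex cone of nef summable classes $c$ of positive degree
with
\[
\kappa(c)\ge0\qquad\text{and}\qquad
c\cdot f_\#\ell\le c\cdot h\quad\text{for every net }h .
\]
The cell $\V(f)$ is the set of classes of square $1$ in $\Cone(f)$. Its boundary
$\partial_\infty\V(f)$ consists of the classes of square $0$ and positive
degree, up to scaling, that are limits of positive multiples of classes of
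$\V(f)$.

These are exactly the classes of square $0$ in $\Cone(f)$. In one direction, the
inequalities defining $\Cone(f)$ pass to the limit (read $\kappa(c)\ge0$ as a
bound on all finite sums of multiplicities). In the other, for $c\in\Cone(f)$ of
square $0$ and $\varepsilon>0$, the class $c+\varepsilon f_\#\ell$ lies in
$\Cone(f)$ and has positive square.

\subsection{Covering}
The next statement and the idea of its proof are from \cite[\S2]{Lo1}.

\begin{lemma}\label{l:cover}
Every $c\in\E$ lies in some cell.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of nets $h$, starting with $\ell$, along which
$c\cdot h$ strictly decreases. As $\dist(\ell,h)\le2\dist(\ell,c)$, we may pass
to a subsequence of constant degree $d$. Since $\kappa(h)=3$, the number
$c\cdot h$ is $d\,(c\cdot\ell)$ minus a sum of $3d-3$ multiplicities of $c$,
with repetitions. These multiplicities are non-negative and square-summable, so
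their values contain no strictly increasing sequence. Along a further
subsequence, each of the $3d-3$ terms is therefore non-increasing. Then
$c\cdot h$ is non-decreasing, a contradiction.
\end{proof}

\section{The cell of the identity}\label{s:id}

In this section we prove Theorem~\ref{t1}. Let $c=n\ell-\sum\lambda_pe_p$ be a
nef class. Choose successively points $p_0,p_1,p_2\in\B(\P^2)$ carrying its three
largest multiplicities $\lambda_0\ge\lambda_1\ge\lambda_2\ge0$. Break ties so
that the chosen set is pre-consistent at each step. Put $F=F_{p_0}$. By (N2),
condition (c) of Theorem~\ref{t1} reads
\begin{equation}\tag{J}
c\cdot h\ge n\quad\text{for every net $h$ with }h\cdot F=1 .
\end{equation}
A \emph{least pencil} of $c$ is a pencil $P$ for which $c\cdot P$ is minimal.

\begin{lemma}\label{l:jung}
If $\lambda_0+\lambda_1+\lambda_2\le n$, then $c\cdot h\ge n$ for every net $h$,
and $F$ is a least pencil of $c$.
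\end{lemma}

\begin{proof}
Take $S=\P^2$ and $t=\lambda_2$ in \eqref{e:basic}. For a summable class
$D=d\ell-\sum m_pe_p$ this gives
\begin{equation}\label{e:jung}
\begin{split}
c\cdot D={}&\lambda_2\,\kappa(D)+d\,(n-\lambda_0-\lambda_1-\lambda_2)\\
&+\sum_{i=0,1}(d-m_{p_i})(\lambda_i-\lambda_2)
+\sum_{p\ne p_0,p_1}m_p(\lambda_2-\lambda_p).
\end{split}
\end{equation}
Let $D$ be a net or pencil other than the $F_p$. Then $d\ge1$ and
$d-m_{p_i}\ge1$ by (N1), so $c\cdot D\ge n-(3-\kappa(D))\lambda_2$. This bound is
$n$ for a net, and $n-\lambda_2\ge c\cdot F$ for a pencil. Finally
$c\cdot F_p=n-\lambda_p\ge c\cdot F$.
\end{proof}

The class $c$ is called \emph{special} in \cite{Lo1} if
$\lambda_0+\lambda_1+\lambda_2>n$ and both $p_1$ and $p_2$ are proximate to
$p_0$. These classes are the hard case, and the next lemma deals with them.

\begin{lemma}\label{l:key}
Suppose that $\lambda_0+\lambda_1+\lambda_2>n$ and that $c$ satisfies
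\textup{(J)}. Then there are $\mu>0$ and $b>0$ such that
\begin{equation}\label{e:key}
c\cdot D\ge\mu\,\kappa(D)+b\,F\cdot D
\quad\text{for every nef summable class }D,
\end{equation}
with equality for $D=F$. In particular $F$ is the only least pencil of $c$.
\end{lemma}

\begin{proof}
Put $\mu=\frac12\,c\cdot F=\frac12(n-\lambda_0)$.

\emph{Step 1: $0<4\mu<n$.}
The line through $p_0$ and $p_1$ gives $\lambda_1\le2\mu$. Hence
$2\mu<\lambda_1+\lambda_2\le4\mu$, and $\mu>0$. The points $p_0,p_1,p_2$ are not
aligned, because $c$ is nef. The class $2\ell-e_{p_0}-e_{p_1}-e_{p_2}$ is not a
net, because it would violate (J). So (N3) shows that $c$ is special. Therefore
$\lambda_0\ge\lambda_1+\lambda_2>2\mu$, and $n=\lambda_0+2\mu>4\mu$.

\emph{Step 2: there is a model $S\simeq\F_k$ with fibre class $F$ such that
$\lambda_p\le\mu$ for all $p\in\B(S)$.}
Start with the blow-up $S\simeq\F_1$ of $p_0$. Only finitely many $p\in\B(S)$
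have $\lambda_p>\mu$. If there is one, there is one on $S$ itself. Blow it up
and contract the strict transform of its fibre. This elementary transformation
replaces $e_p$ by $F-e_p$ and keeps the other exceptional classes. So it
replaces $\lambda_p$ by $2\mu-\lambda_p<\mu$ and keeps the other multiplicities.
After finitely many such steps we have the required model.

The class $c_S+\mu K_S$ is orthogonal to $F$, so it equals $bF$ for a real
number $b$. Formula \eqref{e:basic} becomes
\begin{equation}\label{e:ruled}
c\cdot D=\mu\,\kappa(D)+b\,F\cdot D+\sum_{p\in\B(S)}(\mu-\lambda_p)\,m_p ,
\end{equation}
which gives \eqref{e:key}.

\emph{Step 3: $b>0$.}
Let $\Sigma\subset S$ be a section with $\Sigma^2=-k$. If $k\ge3$, then
\[
b=(c_S+\mu K_S)\cdot\Sigma\ge\mu(k-2)>0 .
\]
If $k\le2$, we return to $\F_1$ by at most one elementary transformation,
centred at a point $p\notin\Sigma$, and then contract to $\P^2$. The lines of
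this plane give the net
\[
h=\Sigma+F-e_p,\qquad h=\Sigma+F,\qquad h=\Sigma+2F-e_p
\]
for $k=0,1,2$ respectively. In each case $h\cdot F=1$, and the multiplicities of
$h$ on $\B(S)$ add up to at most $1$. So (J) and \eqref{e:ruled} give
$n\le c\cdot h\le3\mu+b+\mu$. By Step~1, $b\ge n-4\mu>0$.

Finally, a pencil $P\ne F$ has $F\cdot P\ge1$ by (N1), so
$c\cdot P\ge2\mu+b>c\cdot F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. Assume (c), that
is, (J). If $\lambda_0+\lambda_1+\lambda_2\le n$, then $c\in\V(\id)$ by
Lemma~\ref{l:jung}.

Suppose that $\lambda_0+\lambda_1+\lambda_2>n$. Let $\V(f)$ be any cell
containing $c$; there is one by Lemma~\ref{l:cover}. The class $f_\#^{-1}c$ lies
in $\V(\id)$, so one of Lemmas~\ref{l:jung} and~\ref{l:key} applies to it. In
either case it has a pencil of lines $F_q$ among its least pencils. Hence
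$f_\#F_q$ is a least pencil of $c$, and Lemma~\ref{l:key} gives $f_\#F_q=F$. Thus
\[
f_\#\ell\cdot F=\ell\cdot F_q=1 .
\]
Now (J) yields $c\cdot\ell\le c\cdot f_\#\ell$. Since $c\in\V(f)$, this proves
$c\in\V(\id)$. The displayed equality is also the last assertion of the theorem.
\end{proof}

\section{Cells adjacent to the cell of the identity}\label{s:adj}

Theorem~\ref{t1} restricts the cells through a special class of $\V(\id)$. For
the other classes it is enough to read off the case of equality in
\eqref{e:jung}.

Let $f$ have degree $d\ge2$, and write $h=f_\#\ell=d\ell-\sum m_pe_p$. Let $X$ be
the blow-up of the $r$ base points of $f^{-1}$. It is the minimal resolution of
$f$, so it is also isomorphic to the blow-up of the base points of $f$, and
$K_X^2=9-r$.

\begin{prop}\label{p:eq}
Let $c\in\Cone(\id)$ satisfy $\lambda_0+\lambda_1+\lambda_2\le n$. Then
$c\in\Cone(f)$ if and only if
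\begin{itemize}
\item $n=\lambda_0+\lambda_1+\lambda_2$,
\item $m_{p_i}=d-1$ for each $i\in\{0,1\}$ such that $\lambda_i>\lambda_2$,
\item $\lambda_p=\lambda_2$ at each base point $p\ne p_0,p_1$ of $f^{-1}$.
\end{itemize}
If this holds and $f$ does not have Jonqui\`eres characteristic, then $-K_X$ is
nef and $c^2\le\frac{n^2}{9}(9-r)$.
\end{prop}

\begin{proof}
We have $c\in\Cone(f)$ if and only if $c\cdot h=n$. By \eqref{e:jung},
\[
\begin{split}
c\cdot h-n={}&(d-1)(n-\lambda_0-\lambda_1-\lambda_2)\\
&+\sum_{i=0,1}(d-1-m_{p_i})(\lambda_i-\lambda_2)
+\sum_{p\ne p_0,p_1}m_p(\lambda_2-\lambda_p).
\end{split}
\]
All the terms are non-negative, and the three conditions say that they vanish.
If $f$ does not have Jonqui\`eres characteristic, then $m_{p_i}\le d-2$ by (N2).
So $\lambda_0=\lambda_1=\lambda_2=n/3$, and $\lambda_p=n/3$ at every base point
of $f^{-1}$. Hence $c_X=-\frac n3K_X$. This class is nef, and $c^2\le c_X^2$.
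\end{proof}

A finite pre-consistent set $A\subset\B(\P^2)$ is in \emph{almost general
position} if it has no four aligned points, no seven points on a conic, and no
two points proximate to a third. For at most eight points, the next lemma is due
to Demazure \cite{De}.

\begin{lemma}\label{l:pos}
Let $Y$ be the blow-up of a pre-consistent set $A$ of at most nine points. Then
$-K_Y$ is nef if and only if $A$ is in almost general position and does not
consist of nine points on an irreducible cubic singular at one of them.
\end{lemma}

\begin{proof}
By Riemann--Roch, $h^0(-K_Y)\ge K_Y^2+1\ge1$. An irreducible curve $C$ with
$-K_Y\cdot C<0$ is thus a component of an anticanonical divisor, and has degree
$\delta\le3$.

If $\delta=0$, then $C$ is the strict transform of the exceptional curve of some
$p$, and $-K_Y\cdot C=1-\#\{q\in A: q\to p\}$. If $\delta\ge1$, then
$-K_Y\cdot C=3\delta-\sum_{p\in A}\mult_pC$. Lines and irreducible conics are
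smooth. An irreducible cubic has at most one singular point, which is double and
lies in $\P^2$. So negative values come exactly from the four excluded
configurations. (Seven points on a degenerate conic include four aligned ones.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Automorphisms have Jonqui\`eres characteristic, so we may assume $d\ge2$. Let
$c\in\V(\id)\cap\V(f)$, where $f$ does not have Jonqui\`eres characteristic. By
Theorem~\ref{t1}, $\lambda_0+\lambda_1+\lambda_2\le n$. Proposition~\ref{p:eq}
shows that $-K_X$ is nef and, as $c^2=1$, that $r\le8$. By Lemma~\ref{l:pos} the
base points of $f$ are in almost general position.

Conversely, take $c=\ell+h$ if $f$ has Jonqui\`eres characteristic. This class
has degree $d+1$ and largest multiplicities $d-1,1,1$. For a map of the second
kind take $c=-K_X$. In both cases $c$ is nef, $c^2>0$, $\kappa(c)>0$ and
$\lambda_0+\lambda_1+\lambda_2\le n$. So $c\in\Cone(\id)$ by Lemma~\ref{l:jung}.
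Since $c\cdot h=c\cdot\ell$, a multiple of $c$ lies in $\V(\id)\cap\V(f)$.
\end{proof}

\section{Cells quasi-adjacent to the cell of the identity}\label{s:quasi}

We first find the classes at infinity, by taking $D=c$ in the formulas of
Section~\ref{s:id}. We then deduce Theorem~\ref{t3}.

\begin{prop}\label{p:inf}
Up to scaling, the classes of $\partial_\infty\V(\id)$ are
\begin{itemize}
\item the pencils of lines $F_p$,
\item the classes $-K_Y$, where $Y$ is a blow-up of nine points and $-K_Y$ is nef.
\end{itemize}
All of them satisfy $\lambda_0+\lambda_1+\lambda_2=n$, so none is special.
\end{prop}

\begin{proof}
These classes have square $0$, and they lie in $\Cone(\id)$ by
Lemma~\ref{l:jung}. Conversely, let $c\in\Cone(\id)$ with $c^2=0$. If
$\lambda_0+\lambda_1+\lambda_2>n$, then \eqref{e:key} gives $c^2\ge2\mu b>0$,
which is absurd. Hence all the terms of \eqref{e:jung} for $D=c$ are
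non-negative, and so they vanish. If $\lambda_0=n$, then $c=nF$. Otherwise
$\lambda_0=\lambda_1=\lambda_2=n/3$, and every non-zero multiplicity equals
$n/3$. There are nine of them because $c^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
If $f$ has Jonqui\`eres characteristic, then $F_p\cdot f_\#\ell=1=F_p\cdot\ell$
for some $p$. So $F_p$ lies in both $\partial_\infty\V(\id)$ and
$\partial_\infty\V(f)$. Assume from now on that $f$ is not of this kind, and keep
the notation of Section~\ref{s:adj}. By Lemma~\ref{l:pos}, we must show that the
two cells are quasi-adjacent if and only if $r\le9$ and $-K_X$ is nef.
Propositions~\ref{p:inf} and~\ref{p:eq} show that this is necessary.

For the converse, we enlarge the set $A$ of base points of $f^{-1}$ to nine
points while keeping the anticanonical class nef. As long as $|A|\le8$, add a
general point of the exceptional curve of the last point blown up. It is
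proximate only to that point, and no other point of $A$ is. A new excluded
configuration could therefore only arise on a line through three points of $A$,
on an irreducible conic through six, or on an irreducible cubic through eight and
singular at one of them. The strict transforms of these curves have negative
square and lie in finitely many classes. So they are finite in number, and the
general point avoids them.

Let $Y$ be the blow-up of the nine points. By Proposition~\ref{p:inf}, $-K_Y$
lies in $\partial_\infty\V(\id)$. Since
$-K_Y\cdot h=\kappa(h)=3=-K_Y\cdot\ell$, it also lies in $\partial_\infty\V(f)$.
\end{proof}

\begin{ex}\label{ex}
The exception in Theorem~\ref{t3} does occur. Let $C$ be an irreducible nodal
cubic, and let $q_1$ be a quadratic map based at three general points of $C$. By
B\'ezout's theorem the node is not on a contracted line, so $q_1(C)$ is again a
nodal cubic. Let $q_2$ be a quadratic map based at three general points of
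$q_1(C)$. Let $q_3$ be one based at the node and at two general points of
$q_2q_1(C)$.

The map $f=q_3q_2q_1$ has degree $8$ and multiplicities $4,4,4,2,2,2,1,1,1$, so
it does not have Jonqui\`eres characteristic. Its base points $x_1,\dots,x_9$ are
distinct points of $C$, and one of them is the node. They are in almost general
position, again by B\'ezout's theorem. However $3\ell-\sum e_{x_i}$ meets the
strict transform of $C$ in $9-10=-1$. Thus $-K_X$ is not nef, and $\V(f)$ is not
quasi-adjacent to $\V(\id)$. The discrepancy with \cite[\S5]{Lo1} comes from the
assertion there that any nine points in almost general position give a class at
infinity of $\E$.
\end{ex}

\end{document}
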